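\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ve}{\varepsilon}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{A mass-capacity inequality with area and charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

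\begin{abstract}
Let $(M^n,g,E)$ be a generalized asymptotically flat manifold with nonnegative scalar curvature, not necessarily spin. We prove
$m\ge 2c-2c^2(|\mathbb S^{n-1}|/\sys_c)^{\frac{n-2}{n-1}}$ for every $c>0$, where $\sys_c$ is the least area needed to cut off the other ends by a hypersurface of capacity less than $c$. We also prove the sharp version with electric charge. This family contains the mass-capacity inequality of Bi-Zhu and the inequality in the mass-systole conjecture. The same construction gives a sharp bound for the $p$-capacity of the other ends when $1<p<2$.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem in general relativity is to bound the mass of an isolated system from below by its inner geometry. We study it for manifolds with one asymptotically flat end and no condition on the remaining ends. Throughout, $n\geq 3$ and
$$\kappa=\frac{n-2}{n-1},\qquad \omega=|\mathbb S^{n-1}|.$$

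\begin{definition}
A \emph{generalized asymptotically flat manifold} $(M^n,g,E)$ is a connected complete Riemannian manifold without boundary, together with an end $E\cong\mathbb R^n\setminus\bar B_1$ on which $R_g$ is integrable and $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>\frac{n-2}{2}$. With $E_r=\{|x|>r\}$ and $S_r=\partial E_r$, its \emph{mass} and \emph{capacity} are
$$m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x_i}{|x|},\qquad
\fc=\inf_{\phi\in\mathcal C}\frac1{(n-2)\omega}\int_M|\nabla\phi|^2.$$
Here $\mathcal C$ consists of the Lipschitz functions which, outside a compact set, equal $0$ on $E$ and $1$ on $M\setminus E$.
\end{definition}

Suppose that $R_g\geq0$. The positive mass theorem $m\ge0$ goes back to Schoen-Yau \cite{SY79} and Witten \cite{Witten}; see \cite{LUY} for arbitrary ends and \cite{BHHSZ,BW} for high dimensions. A horizon improves it in two ways. Its area enters the Penrose inequality, proved by Huisken-Ilmanen \cite{HI} and Bray \cite{Bray} for $n=3$, by Bray-Lee \cite{BL} for $n\le7$, and by Bi-Zhu \cite{BZ2} in general. Its capacity enters Bray's mass-capacity inequality \cite{Bray}. Electric charge gives further improvements, due to Gibbons-Hull \cite{GH} and, for the Penrose inequality with $n=3$ and several black holes, to Khuri-Weinstein-Yamada \cite{KWY}.

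For arbitrary ends and no horizon, the counterpart of the Penrose inequality is the mass-systole conjecture stated in \cite{BZ}. It predicts
\begin{equation}\label{Eq: systole}
m\ge\tfrac12(\sys/\omega)^\kappa,
\end{equation}
where $\sys$ is the infimum of the areas of hypersurfaces homologous to $\partial E$. Zhu \cite{Zhu} proved it on $\mathbb R^3\setminus\{0\}$. The counterpart of Bray's inequality is the next theorem, which Bi-Zhu \cite{BZ} established in the spin case and Bi \cite{Bi} in general. We write $u=1-\fc|x|^{2-n}+\cdots$ for the positive harmonic function such that $1-u$ realizes $\fc$.

\begin{theorem}[\cite{BZ,Bi}]\label{Thm: BZ}
If $R_g\geq0$, then $m\ge2\fc$. In the equality case $(M,u^{\frac4{n-2}}g)$ is isometric to $\mathbb R^n\setminus S$, where $S$ is compact and $\dim_HS\le\frac{n-2}2$.
\end{theorem}

In this paper we show that $m\geq 2\fc$ is the endpoint of a family of sharp inequalities which see capacity, area and charge at the same time.

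\begin{definition}
A \emph{cut} is a smooth boundary $\Sigma=\partial U$, where $U\subset M$ is open and $U\triangle E$ has compact closure. Its capacity $\fc(\Sigma)$ is defined like $\fc$, using only those $\phi\in\mathcal C$ with $\phi=1$ outside $U$. For $c>0$ we put
$$\sys_c=\inf\{|\Sigma|:\Sigma\text{ is a cut with }\fc(\Sigma)<c\}.$$
Thus $\sys_c\geq\sys$, and $\sys_c=\infty$ exactly when $c\le\fc$.
\end{definition}

\begin{definition}
An \emph{electric field} is a smooth divergence-free vector field $\cE$ on $M$ with $\cE=O_1(|x|^{1-n})$ on $E$. Its \emph{charge} is $Q=\omega^{-1}\int_{S_r}\langle\cE,\nu\rangle$. For $c>0$ we put
$$a_c=\frac{|Q|}2\coth\frac{|Q|}{2c},\qquad b_c=\frac{|Q|}{2\sinh\frac{|Q|}{2c}},$$
with $a_c=b_c=c$ if $Q=0$. Note that $a_c^2-b_c^2=Q^2/4$.
\end{definition}

Our main result is the following. It has no spin or dimension restriction.

\begin{theorem}\label{Thm: main}
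Let $(M^n,g,E)$ be a generalized asymptotically flat manifold with an electric field such that $R_g\ge(n-1)(n-2)|\cE|^2$. Then $m\ge|Q|$, and
\begin{equation}\label{Eq: main}
m\ge2a_c-2b_c^2\Big(\frac{\omega}{\sys_c}\Big)^{\kappa}\quad\text{for every }c>0.
\end{equation}
In particular, $R_g\geq0$ alone implies $m\ge2c-2c^2(\omega/\sys_c)^\kappa$ for every $c>0$.
\end{theorem}

The right side is read as $-\infty$ if $\sys_c=0$. On the two-ended Reissner-Nordstr\"om manifolds, Schwarzschild included, equality holds for all $c\in[\fc,2\fc]$; see Remark \ref{Rem: sharp}. Two choices of $c$ give the following.

\begin{corollary}\label{Cor: endpoints}
Under the same assumptions,
$$m\ge|Q|\coth\frac{|Q|}{2\fc}\qquad\text{and}\qquad\Big(\frac{\sys}{\omega}\Big)^\kappa\le m+\sqrt{m^2-Q^2},$$
where the first bound is understood as a limit if $Q$ or $\fc$ vanishes.
\end{corollary}

For $Q=0$ these are $m\geq 2\fc$ and \eqref{Eq: systole}. For $Q\neq0$ the first bound is strictly stronger than $m\ge2\fc$. Its extremals are again conformally flat, of Brill-Lindquist type \cite{BrL}.

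\begin{theorem}\label{Thm: rigidity}
Assume in addition that $Q\ne0$, $\fc>0$ and $m=|Q|\coth\frac{|Q|}{2\fc}$. Then $\cE=\frac Q{(n-2)\fc}\nabla u$, and $(M,g)$ is isometric to
\begin{equation}\label{Eq: model}
\Big(\mathbb R^n\setminus S,\ \big[(1+\tfrac{m+Q}2G)(1+\tfrac{m-Q}2G)\big]^{\frac2{n-2}}g_{euc}\Big),
\end{equation}
where $S$ is compact, $\dim_HS\le\frac{n-2}2$, and $G$ is a positive harmonic function on $\mathbb R^n\setminus S$ asymptotic to $|x|^{2-n}$.
\end{theorem}

A variant of our construction applies to $\Cp_p=\inf_{\phi\in\mathcal C}\int_M|\nabla\phi|^p$. Sharp inequalities between mass and $p$-capacity were obtained for $3$-manifolds with connected boundary in \cite{HMT,MY,XYZ}, and for boundaries in $\mathbb R^3\setminus\{0\}$ in \cite{Park}.

\begin{theorem}\label{Thm: p}
Let $(M^n,g,E)$ be a generalized asymptotically flat manifold with $R_g\ge0$. Let $1<p<2$ and $z=\frac{n-p}{(n-2)(p-1)}$. Then
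$$\Cp_p\le\omega\Big(\frac{n-2}{\mathrm B(z,z)}\Big)^{p-1}\Big(\frac m2\Big)^{\frac{n-p}{n-2}},$$
where $\mathrm B$ is the beta function. Equality holds if and only if $(M,g)$ is the Euclidean space or a two-ended Schwarzschild manifold.
\end{theorem}

\begin{remark}
We do not classify equality in \eqref{Eq: main} when $\sys_c$ is finite, so the rigidity part of the mass-systole conjecture is not treated. We also have no charged version of Theorem \ref{Thm: p}.
\end{remark}

The proof of Theorem \ref{Thm: main} uses no conformal flow. By a fixed point argument we find a region which is trapped for a weight built from its own potentials. Bray's inequality then bounds the potentials, and the equation defining the region bounds an area. Several ingredients are borrowed. The equation is a variant of the regularized Jang equation of Schoen-Yau \cite{SY81}, with boundary values as in Andersson-Metzger \cite{AM} and Eichmair \cite{Eichmair}. The other ends are screened off by a version of the shielding of Lesourd-Unger-Yau \cite{LUY}. Singular hypersurfaces are avoided by a smoothing in the spirit of Gromov \cite{Gromov}, whose result plays the same role in \cite{BZ2}.

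\subsection*{Arrangements}
Theorem \ref{Thm: main} and Corollary \ref{Cor: endpoints} are proved in Section \ref{Sec: inequality}, and Theorem \ref{Thm: rigidity} in Section \ref{Sec: rigidity}. Section \ref{Sec: p} contains the changes needed for Theorem \ref{Thm: p}. The fixed point argument does not involve scalar curvature and is given in Appendix \ref{App}.

\section{The main inequality}\label{Sec: inequality}

Unit normals $\nu$ point towards the side of $E$, and $H=\dv\nu$. We write
$$\flux Y=\frac1{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\langle Y,\nu\rangle.$$

\subsection{Trapped boundaries}
Bray's inequality states that $m\ge\fc(\Sigma)$ on a one-ended asymptotically flat manifold with $R_g\ge0$ and smooth compact minimal boundary $\Sigma$. In every dimension it follows by doubling, smoothing the corner as in \cite{Miao}, and applying Theorem \ref{Thm: BZ}; see \cite{Bray,BZ}. We need the following consequence, which is related to the work of Hirsch-Miao \cite{HM}.

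\begin{lemma}\label{Lem: key}
Let $(N,g)$ be asymptotically flat with one end, mass $m$, and nonempty smooth compact boundary $\Sigma$. Let $\cW=O_1(|x|^{2-2n})$ be smooth with $0\le\cW\le\frac\kappa4R_g$. Let $Y_\pm$ be locally bounded vector fields, continuous near $\Sigma$ and near infinity, such that
$$\dv Y_\pm+|Y_\pm|^2\le\cW\ \text{ weakly in }N,\qquad\kappa H+\langle Y_++Y_-,\nu\rangle<0\ \text{ on }\Sigma.$$
If $\flux Y_+$ exists, then $m\ge2\flux Y_+$.
\end{lemma}

\begin{proof}
Put $I(\varphi)=\int_N|\nabla\varphi|^2+\cW\varphi^2$ and $I_H(\varphi)=I(\varphi)-\frac\kappa2\int_\Sigma H\varphi^2$. Since $\dv(\varphi^2Y_\pm)\le|\nabla\varphi|^2+\cW\varphi^2$, we have
\begin{equation}\label{Eq: forms}
I(\varphi)+\int_\Sigma\langle Y_\pm,\nu\rangle\varphi^2\ge0,\qquad I(\psi)+\int_\Sigma\langle Y_+,\nu\rangle\psi^2\ge(n-2)\omega\flux Y_+
\end{equation}
whenever $\varphi$ and $\psi-1$ have compact support. These inequalities extend to the completion in the Dirichlet norm.

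Averaging the first inequality over both signs gives $\int_\Sigma\varphi^2\le CI_H(\varphi)$, so $I_H$ is coercive. Hence $I_H$ has a minimizer $y$ among functions tending to $1$. As $|y|$ also minimizes, $y$ is positive by the strong maximum principle and the Hopf lemma. It solves $\Delta y=\cW y$ with $\partial_\nu y+\frac\kappa2Hy=0$. Let $y_0$ solve $\Delta y_0=\cW y_0$ with $y_0|_\Sigma=0$ and $y_0\to1$. Write $y=1-d|x|^{2-n}+\cdots$ and $y_0=1-d_0|x|^{2-n}+\cdots$. Then $I_H(y)=(n-2)\omega d$ and $I(y_0)=(n-2)\omega d_0$.

The metric $y^{\frac4{n-2}}g$ has nonnegative scalar curvature, minimal boundary and mass $m-2d$. The function $y_0/y$ is harmonic for it, so its boundary has capacity $d_0-d$. Bray's inequality gives $d+d_0\le m$. Now apply \eqref{Eq: forms} to $Y_-$ with $\varphi=(y-y_0)/2$ and to $Y_+$ with $\psi=(y+y_0)/2$. The sum is
$$(n-2)\omega\flux Y_+\le\tfrac12\big(I_H(y)+I(y_0)\big)\le\tfrac12(n-2)\omega m.\qedhere$$
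\end{proof}

The next proposition supplies such boundaries. Its point is that the weight $W$ may depend on the region being constructed. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.

\begin{proposition}\label{Prop: fixed}
Let $D$ be a compact connected Riemannian $n$-manifold whose boundary is the disjoint union of two nonempty closed parts $\partial_\pm D$. Let $\rho$ be a smooth function with $|\nabla\rho|\le1$, $\rho=L$ on $\partial_-D$ and $\rho<L-2$ on $\partial_+D$. Given $0<W_0\le W_1$, there is $B_0=B_0(D,W_0,W_1)$ with the following property.

Let $\mu\mapsto(W,B)$ be a continuous map with bounded image from $C^0(D,[0,1])$ to $C^{1,1/2}(D)^2$, such that always
$$W_0\le W\le W_1,\qquad B\ge0,\qquad B\ge B_0\text{ on }\{\rho\ge L-2\}.$$
Then for every $\iota>0$ there are $t\in(0,\iota)$ and a smooth $F:D\to[0,1]$, equal to $1$ on $\partial_-D$ and to $0$ on $\partial_+D$, such that the following hold for
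$$\mu=\chi(F),\qquad Z=-\nabla F/\sqrt{t^2+|\nabla F|^2}.$$
\begin{itemize}
\item[(i)] For some $e\ge0$ with $\int_De\le\iota$, we have $\dv(WZ)\ge WB|Z|^2-e$ in $D$, and $\dv(WZ)\ge WB-e$ in $\{F\le\frac12\}$.
\item[(ii)] There are a smooth compact region $\Omega\subset D\setminus\partial_+D$, which is a neighborhood of $\partial_-D\cup\operatorname{supp}\mu$, and a vector field $J\in W^{1,2n}(D)$ with $|J|\le W+\iota$, such that $\dv J\ge WB-\iota$ in $D\setminus\Omega$ and
$$H+\langle\nabla\log W-BJ/W,\nu\rangle<0\quad\text{on }\partial\Omega\setminus\partial_-D.$$
Here $\nu$ points out of $\Omega$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{App}.

\subsection{The construction}\label{Subsec: construction}
Put $\cV=\frac{(n-2)^2}4|\cE|^2$, so that the curvature assumption reads $\cV\le\frac\kappa4R_g$. If $M\setminus E$ is compact, then $Q$, $\sys_c$ and $\Cp_p$ vanish, and all our inequalities follow from $m\geq0$. So let $M\setminus E$ be noncompact.

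We may also assume
\begin{equation}\label{Eq: strict}
\cV<\tfrac\kappa4R_g\quad\text{on }M.
\end{equation}
Indeed, the end $E$ makes $M$ nonparabolic. Summing Green potentials of bump functions with rapidly decreasing coefficients, we get a smooth $v>0$ with $\Delta v<0$ everywhere, $v=O_2(|x|^{2-n})$ and $\Delta v\in L^1(E)$. Replace $(g,\cE)$ by
$$\big((1+\epsilon v)^{\frac4{n-2}}g,\ (1+\epsilon v)^{-\frac{2n}{n-2}}\cE\big).$$
The new data satisfy \eqref{Eq: strict} and have the same charge. The mass changes by $O(\epsilon)$, while areas and capacities do not decrease.

Fix $\alpha\in(0,1)$. We use parameters
$$\ve,\quad r_0,\quad r_1,\quad\eta,\quad L,\quad\Lambda,\quad\iota,$$
chosen in this order. Each of $\ve,\eta,\iota$ is small, and each of the others is large, depending on those before it. We write $o(1)$ for quantities which become arbitrarily small under such choices. Let $\zeta$ be a smooth cut-off function equal to $1$ outside $E_{r_0}$ and to $0$ on $E_{2r_0}$. Let $\zeta_1$ equal $1$ outside $E_{r_0/2}$ and $0$ on $E_{r_0}$, with $|\nabla\zeta_1|\le C/r_0$.

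By completeness there is a smooth proper function $\rho\ge0$ on $M\setminus E_{r_1}$ with $|\nabla\rho|\le1$ and $\rho<1$ on $S_{r_1}$. Take $L$ to be a regular value, and let $D$ be the component of $\{\rho\le L\}$ containing $\partial_+D:=S_{r_1}$. The rest of its boundary is $\partial_-D$.

Given $\mu\in C^0(D,[0,1])$, solve on $D\cup E_{r_1}$ the linear problems
\begin{equation}\label{Eq: hk}
\begin{aligned}
\Delta h&=\cV h+\Lambda\zeta\mu h,&h|_{\partial_-D}&=0,&h&\to1,\\
\Delta k&=\cV k-\Lambda\zeta\mu(1-k),&k|_{\partial_-D}&=1,&k&\to0.
\end{aligned}
\end{equation}
We extend $h$ by $0$ and $k$ by $1$ to the rest of $M$. The maximum principle gives $h,k\ge0$ and $h+k\le1$. On $E_{2r_0}$ the equations do not involve $\mu$. Hence
\begin{equation}\label{Eq: expansion}
h=1-a|x|^{2-n}+o_1(|x|^{2-n}),\qquad k=b|x|^{2-n}+o_1(|x|^{2-n}),
\end{equation}
where the bounds for $a$, $b$ and the remainders depend only on $r_0$ and the data. Integration by parts gives $\int|\nabla h|^2\le(n-2)\omega a$. Next, $k$ minimizes the energy associated with its equation. Comparison with a fixed function equal to $1$ on $D$ yields
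\begin{equation}\label{Eq: energy}
\int|\nabla k|^2+\Lambda\zeta\mu(1-k)^2\le C,\quad\text{with $C$ independent of $\Lambda$ and $\mu$.}
\end{equation}

Define
\begin{equation}\label{Eq: WB}
f_+=h+\alpha k+\eta,\qquad f_-=k+\eta,\qquad W=(f_+f_-)^{1/\kappa},\qquad B=\fh W/f_+^2,
\end{equation}
with the shielding function $\fh$ chosen as follows. Since $\eta\le f_\pm\le2$, we have bounds $W_0\le W\le W_1$ independent of $L$, $\Lambda$ and $\mu$. Take a smooth $\ell\ge0$ with $|\ell'|\le1$, $\ell\ge L/2$ on $[0,2]$ and $\ell=0$ on $[L-2,\infty)$, and put
$$\fh=\frac4{W_0}\cdot\frac{\chi(\rho/4)}{(1-\kappa)\ell(\rho)+1/B_0}.$$
Then $\fh=0$ near $S_{r_1}$, and we extend it by zero to $E_{r_1}$. Moreover $B\ge B_0$ on $\{\rho\ge L-2\}$, and
\begin{equation}\label{Eq: shield}
|\nabla\fh|\le(1-\kappa)\fh^2W/f_+^2+CL^{-1}\mathbf 1_{\{\rho\le2\}},
\end{equation}
with $C$ independent of $L$ and the later parameters. By elliptic estimates, Proposition \ref{Prop: fixed} applies. From now on $\mu=\chi(F)$; in particular $h$ and $k$ are smooth on $D\cup E_{r_1}$. By \eqref{Eq: energy},
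\begin{equation}\label{Eq: small}
\big|\{F\ge\tfrac12,\ k\le1-\ve\}\setminus E_{r_0}\big|=O(1/\Lambda).
\end{equation}

\begin{lemma}\label{Lem: flux}
We have $a-\alpha b\le(1+\eta)m/2$.
\end{lemma}

\begin{proof}
Let $N$ be the closure of the component of $(D\cup E_{r_1})\setminus\Omega$ containing $E_{r_1}$. Since $\mu=0$ on $N\cap D$, we have $\Delta f_\pm\le\cV f_\pm$ on $N$. Put
$$Y_+=\nabla\log f_+-\kappa\fh J/f_+^2,\qquad Y_-=\nabla\log f_-.$$
On $D$ we have $Y_++Y_-=\kappa(\nabla\log W-BJ/W)$, so the boundary condition of Lemma \ref{Lem: key} holds. Clearly $\dv Y_-+|Y_-|^2\le\cV$. By Proposition \ref{Prop: fixed}(ii) and \eqref{Eq: shield},
\[
\begin{split}
\dv Y_++|Y_+|^2&=\frac{\Delta f_+}{f_+}-\frac\kappa{f_+^2}\Big(\langle\nabla\fh,J\rangle+\fh\dv J-\kappa\fh^2\frac{|J|^2}{f_+^2}\Big)\\
&\le\cV+CL^{-1}\mathbf 1_{\{\rho\le2\}}+O(\iota)\mathbf 1_D.
\end{split}
\]
By \eqref{Eq: strict}, this is at most $\frac\kappa4R_g$ if $L$ is large and then $\iota$ is small. Choose $\cW$ between $\cV$ and $\frac\kappa4R_g$, equal to $\frac\kappa4R_g$ on $D$ and to $\cV$ near infinity. Lemma \ref{Lem: key} applies, and $\flux Y_+=(a-\alpha b)/(1+\eta)$.
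\end{proof}

\subsection{The role of the charge}
Write $q=|Q|/2$.

\begin{lemma}\label{Lem: charge}
We have $a\ge q$ and $b\le\sqrt{a^2-q^2}$. For almost every $y\in(0,1)$,
$$\frac1{(n-2)\omega}\int_{\{h=y\}}|\nabla h|\le\sqrt{a^2-q^2+q^2y^2}.$$
\end{lemma}

\begin{proof}
At regular values the left side equals the nondecreasing function
$$P(y)=a-\frac1{(n-2)\omega}\int_{\{h>y\}}(\cV+\Lambda\zeta\mu)h.$$
The field $\frac{n-2}2\cE$ has flux $\pm(n-2)\omega q$ through $\{h=y\}$. The coarea formula and the Cauchy-Schwarz inequality therefore give
$$P'(y)\ge\frac y{(n-2)\omega}\int_{\{h=y\}}\frac{\cV}{|\nabla h|}\ge\frac{q^2y}{P(y)}$$
almost everywhere. Hence $P(y)^2\le a^2-q^2(1-y^2)$, and in particular $a\ge q$. Green's identity for $h$ and $k$ reads
$$(n-2)\omega b=\int\Lambda\zeta\mu h+\int_{\partial_-D}\partial_\nu h=(n-2)\omega a-\int\cV h.$$
Consequently
$$b\le a-\int_0^1\frac{q^2y\,dy}{\sqrt{a^2-q^2+q^2y^2}}=\sqrt{a^2-q^2}.\qedhere$$
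\end{proof}

\subsection{Proof of Theorem \ref{Thm: main} and Corollary \ref{Cor: endpoints}}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Lemmas \ref{Lem: flux} and \ref{Lem: charge} give $(1-\alpha)q\le(1+\eta)m/2$. Since $\alpha$ and $\eta$ can be arbitrarily small, $m\ge|Q|$.

Fix $\bar m>m$ and $0<c'<c$. By continuity it suffices to show
\begin{equation}\label{Eq: goal}
\bar m\ge2a_{c'}-2b_{c'}^2(\omega/\sys_c)^\kappa.
\end{equation}
We may assume $\bar m<2a_{c'}$. Take
$$\alpha=(a_{c'}-\bar m/2)/b_{c'},$$
which lies in $(0,1)$ because $\bar m>2q$. Then \eqref{Eq: goal} is equivalent to $\sys_c\le\omega(b_{c'}/\alpha)^{1/\kappa}$.

The function $y\mapsto y-\alpha\sqrt{y^2-q^2}$ is convex on $[q,\infty)$. It is less than $\bar m/2$ at $q$ and equals $\bar m/2$ at $a_{c'}$. By the two lemmas it is at most $\bar m/2$ at $a$. Therefore
\begin{equation}\label{Eq: ab}
a\le a_{c'},\qquad b\le b_{c'}.
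\end{equation}

Choose smooth nondecreasing functions $\theta_1,\theta_2$ with values in $[0,1]$, such that $\theta_1=0$ on $[0,\frac12]$, $\theta_1=1$ on $[\frac34,1]$, $\theta_2=0$ on $[0,1-2\ve]$ and $\theta_2=1$ on $[1-\ve,1]$. The function
$$\phi=\zeta_1\,\theta_1(F)\,\theta_2(k)$$
equals $1$ near $\partial_-D$ and $0$ near $\partial_+D$, so it extends to a smooth element of $\mathcal C$. We estimate the three terms of $\int|\nabla\phi|$.

First, $-\langle Z,\nabla F\rangle\ge|\nabla F|-t$. Integrate $\dv\big((1-\theta_1(F))WZ\big)$ over $D$. Proposition \ref{Prop: fixed}(i) and \eqref{Eq: expansion} give
$$\int_DW|\nabla\theta_1(F)|\le\int_{S_{r_1}}W+O(\iota)\le\omega b^{1/\kappa}+o(1).$$
Where $\theta_2(k)\ne0$ we have $W\ge(\alpha(1-2\ve)^2)^{1/\kappa}$. Hence the term containing $\nabla\theta_1(F)$ is at most $\omega(b_{c'}/\alpha)^{1/\kappa}+o(1)$.

Second, the term containing $\nabla\theta_2(k)$ is supported in the set in \eqref{Eq: small}. By \eqref{Eq: energy} and the Cauchy-Schwarz inequality it is $O(\Lambda^{-1/2})$.

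Third, $h\le1-k\le2\ve$ where $\theta_2(k)\ne0$. The Sobolev inequality on $E$ for $1-h$, together with \eqref{Eq: ab}, bounds $|\{h\le\frac12\}\cap E|$ independently of $r_0$ and the later parameters. So the term containing $\nabla\zeta_1$ is $O(1/r_0)$.

By the coarea formula, some regular level set $\Sigma$ of $\phi$ is a cut with
$$|\Sigma|\le\omega(b_{c'}/\alpha)^{1/\kappa}+o(1).$$
The region it cuts off lies in $\{h\le2\ve\}$. Using functions of $h$ as test functions, we obtain from Lemma \ref{Lem: charge} and \eqref{Eq: ab} that
$$\frac1{\fc(\Sigma)}\ge\int_{2\ve}^1\frac{dy}{\sqrt{b_{c'}^2+q^2y^2}}=\frac1{c'}-o(1).$$
Thus $\fc(\Sigma)<c$, and \eqref{Eq: goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: endpoints}]
For the first bound take $c=\fc$ if $\fc>0$, and use $m\geq|Q|$ otherwise. For the second put $y=(\sys/\omega)^\kappa$. There is nothing to prove if $y\le|Q|$. Otherwise choose $c$ with $2a_c=y$. Since $\sys_c\ge\sys$, inequality \eqref{Eq: main} gives $m\ge\frac12(y+Q^2/y)$, and so $y\le m+\sqrt{m^2-Q^2}$.
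\end{proof}

\begin{remark}\label{Rem: sharp}
Consider \eqref{Eq: model} with $m>|Q|$, $S=\{0\}$ and $G=|x|^{2-n}$. Label the centered spheres by the reciprocal $y\in(0,1/\fc)$ of their capacity. Their areas $A(y)$ satisfy
$$\Big(\frac\omega{A(y)}\Big)^\kappa=\frac{a_{1/y}-m/2}{b_{1/y}^2}=\frac{\sinh(qy)\sinh(q/\fc-qy)}{q\sinh(q/\fc)},$$
with the evident limit if $q=0$. So $A$ is convex, and increasing for $y\ge1/(2\fc)$. Given a cut $\Sigma$, let $y(\vartheta)$ be the label at which the ray from infinity in the direction $\vartheta$ first meets it. Then $\fc(\Sigma)$ is at least the mean of $1/y(\vartheta)$, and $|\Sigma|$ is at least the mean of $A(y(\vartheta))$. Jensen's inequality gives $\sys_c=A(1/c)$ for $\fc<c\le2\fc$. Hence \eqref{Eq: main} is an equality for all $c\in[\fc,2\fc]$.
\end{remark}

\section{Rigidity}\label{Sec: rigidity}

In this section we reduce Theorem \ref{Thm: rigidity} to the equality case of Theorem \ref{Thm: BZ}. We use \cite[Proposition 2.1]{Bi}, which states that $R_g\geq0$ implies
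\begin{equation}\label{Eq: Bi}
\inf_\varphi\int_M|\nabla\varphi|^2+\tfrac\kappa4R_g\varphi^2\le\tfrac12(n-2)\omega m.
\end{equation}
Here $1-\varphi$ ranges over the closure of $\mathcal C$ in the Dirichlet norm. By truncation we may restrict to $1-\varphi\in\mathcal C$ with $0\le\varphi\le1$.

\begin{proof}[Proof of Theorem \ref{Thm: rigidity}]
We may assume $Q>0$. Put $\theta=Q/(2\fc)$, $X=\frac{n-2}2\cE$ and $\Phi=(n-2)\omega Q/2$. Write a test function as $\varphi=\sinh s/\sinh\theta$. Since $X$ is divergence-free with total flux $\Phi$,
$$\int2\sinh^2s\,\langle X,\nabla s\rangle=\Phi(\sinh\theta\cosh\theta-\theta).$$
Using $m=Q\coth\theta$ and $\Phi\theta=(n-2)\omega\fc\,\theta^2$, we get
\begin{multline*}
\sinh^2\theta\Big(\int\big(|\nabla\varphi|^2+\tfrac\kappa4R_g\varphi^2\big)-\tfrac12(n-2)\omega m\Big)\\
=\Big(\int|\nabla s|^2-(n-2)\omega\fc\,\theta^2\Big)+\int\sinh^2s\,\big(|X-\nabla s|^2+\tfrac\kappa4R_g-|X|^2\big).
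\end{multline*}
Both terms on the right are nonnegative, the first because $1-s/\theta\in\mathcal C$. By \eqref{Eq: Bi} both tend to zero along a minimizing sequence. Hence $s\to\theta u$ in the Dirichlet norm, and Fatou's lemma gives
$$X=\theta\nabla u,\qquad\tfrac\kappa4R_g=\theta^2|\nabla u|^2.$$

It follows that the positive functions
$$f_+=\frac{\sinh(\theta u)}{\sinh\theta}=1-\frac m2|x|^{2-n}+\cdots,\qquad f_-=\frac{\sinh(\theta-\theta u)}{\sinh\theta}=b_\fc|x|^{2-n}+\cdots$$
solve $\Delta f=\frac\kappa4R_gf$. Their sum lies between two positive constants. So $g'=(f_++f_-)^{\frac4{n-2}}g$ is complete and scalar-flat, with mass $2b_\fc$. The function $f_+/(f_++f_-)$ is $g'$-harmonic. It is also the composition of $u$ with a smooth function fixing $0$ and $1$, and is therefore the capacitary function of $g'$. Its expansion shows that $g'$ has capacity $b_\fc$.

By Theorem \ref{Thm: BZ}, $(M,f_+^{\frac4{n-2}}g)$ is isometric to $\mathbb R^n\setminus S$ with $S$ as stated. The function $G=f_-/(b_\fc f_+)$ is harmonic for this flat metric. The addition formula for $\sinh$ gives $f_+^2+2\cosh\theta\,f_+f_-+f_-^2=1$, that is,
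$$f_+^{-2}=(1+e^\theta b_\fc G)(1+e^{-\theta}b_\fc G).$$
Since $e^{\pm\theta}b_\fc=(m\pm Q)/2$, the metric has the form \eqref{Eq: model}.
\end{proof}

\section{Modifications for the $p$-capacity}\label{Sec: p}

In this section $\cE=0$. By changing the weight in \eqref{Eq: WB} we control the volume of a shell instead of the area of a cut. For $\bar m>m$ put
$$\Phi=\tfrac12(n-2)\omega\bar m,\qquad A(y)=\omega\Big(\frac{\bar m}{2y(1-y)}\Big)^{1/\kappa}.$$
In the Schwarzschild manifold of mass $\bar m$, the sphere $\{u=y\}$ has area $A(y)$, and $|\nabla u|=\Phi/A(u)$.

\subsection{A volume estimate}

\begin{lemma}\label{Lem: shell}
Let $0<s_1<s_2<1$ and $\ve_0>0$, and let $r_0$ be large. There is a Lipschitz function $s:M\to(0,1)$, tending to $1$ at the infinity of $E$ and less than $s_1$ outside the union of $E$ and a compact set, such that
$$\int_M\gamma(s)|\nabla s|^2\le\Phi\int_0^1\gamma,\qquad\int_{\{s_1<s<s_2\}\setminus E_{r_0}}A(s)^{-2}\le\frac{s_2-s_1}\Phi+\ve_0$$
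for every bounded Borel function $\gamma\ge0$.
\end{lemma}

\begin{proof}
Both integrals increase under the conformal change leading to \eqref{Eq: strict}, so we may assume $R_g>0$. We repeat Subsection \ref{Subsec: construction} with $\alpha=s_1-\ve$. Now $k=1-h$ and $a=b$. Regard
$$w=(f_+f_-)^{1/\kappa}\quad\text{and}\quad j=\frac1{f_-}-\frac1{1+\ve}>0$$
as functions of $h$, so that $j'=f_-^{-2}$. Put
$$\bar b=\frac{\bar m}{2(1-\alpha)},\qquad\beta=(1-\ve)(n-2)\max\{b,\bar b\}^{-\frac1{n-2}},$$
and replace $W$ and $B$ in \eqref{Eq: WB} by
$$W=wj,\qquad B=\beta wj'/j+\fh W/f_+^2.$$
The function $\fh$ is defined as before, using the new bounds $W_0,W_1$. Proposition \ref{Prop: fixed} applies again.

\emph{Step 1: $b<\bar b$.} Suppose that $b\geq\bar b$. Keep $N$ and $Y_+$ as in Lemma \ref{Lem: flux}; the estimate for $Y_+$ is unchanged. Put $\hat U=\beta J/j$, $T=\nabla h-\hat U$ and $\xi=\kappa j'/j$, and define
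$$Y_-=\nabla\log f_-+\mathbf 1_D\,\xi T.$$
We still have $Y_++Y_-=\kappa(\nabla\log W-BJ/W)$ on $D$. On $N\cap D$ the function $h$ is harmonic and $\dv(j\hat U)\ge j'|\hat U|^2-O(\iota)$. Hence $\dv T\le\kappa^{-1}\xi\langle\nabla h-T,T\rangle+O(\iota)$, and
$$\dv Y_-+|Y_-|^2\le\Big(\xi'+\frac{\xi^2}\kappa-\frac{2\xi}{f_-}\Big)\langle\nabla h,T\rangle-\Big(\frac1\kappa-1\Big)\xi^2|T|^2+O(\iota).$$
The first bracket vanishes because $j''=2j'/f_-$. So the right side is at most $\frac\kappa4R_g$.

On $S_{r_1}$, the expansion \eqref{Eq: expansion} and $b\ge\bar b$ give $\beta w<(1-\ve/2)\partial_\nu h$. Thus $\langle T,\nu\rangle>0$ there, and the jump of $Y_-$ contributes a negative measure to its divergence. Lemma \ref{Lem: key} now yields $(1-\alpha)b\le(1+\eta)m/2<\bar m/2$, a contradiction.

Put $s=\alpha+(1-\alpha)h$. The first assertion follows from Step 1, Lemma \ref{Lem: charge} and the coarea formula.

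\emph{Step 2: the volume.} Let $h_1=\eta-\ve$ be the zero of $j$, let $h_2=(s_2-\alpha)/(1-\alpha)$, and let $\mathbf 1$ be the indicator function of $(h_1,h_2)$. Define
$$\psi(h)=\frac2{j^2}\int_{h_1}^h\mathbf 1\,j,\qquad\gamma=-\tfrac12j\psi'.$$
The value $\psi(h)$ is the mean over $(h_1,h)$ of the nonincreasing function $\mathbf 1/j'$ with respect to $d(j^2)$. Hence $\gamma\ge0$. Differentiation gives $\psi j'=\mathbf 1+\gamma$ and $(\psi j)'=\mathbf 1-\gamma$. In particular $\int_0^1\gamma\le h_2-h_1$.

Put $U=\beta wZ$. Proposition \ref{Prop: fixed}(i) and $|U|^2-2\langle U,\nabla h\rangle\geq-|\nabla h|^2$ give
$$\dv(\psi jU)\ge\beta^2w^2\mathbf 1_{\{h<h_2,\,F\le1/2\}}-\gamma(h)|\nabla h|^2-\beta\psi e.$$
Integrate over $D$. On $\partial_-D$ we have $\langle U,\nu\rangle\ge0$, since $F$ is maximal there. On $S_{r_1}$ we have $\psi j\le C/j$, so the boundary term there is $o(1)$ by \eqref{Eq: expansion}. Therefore
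$$\beta^2\int_{\{h<h_2,\,F\le1/2\}}w^2\le(n-2)\omega\bar b\,h_2+o(1).$$
Since $s>s_1$ implies $k<1-\ve$, the part of the shell where $F\geq\frac12$ is negligible by \eqref{Eq: small}. Finally, $s(1-s)\le(1-\alpha)w^\kappa$. Inserting the values of $\beta$, $\bar b$ and $h_2$ gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: p}}

\begin{proof}
Let $p'=p/(p-1)>2$. For the inequality we may assume $\Cp_p>0$. By the Hahn-Banach theorem there is a vector field $X$ with $\|X\|_{p'}=\Cp_p^{-1/p}$ and $\int\langle X,\nabla\phi\rangle=-1$ for all $\phi\in\mathcal C$. We claim that for every $\lambda>0$,
\begin{equation}\label{Eq: entropy}
\int_M|X|^2\log_+\frac{|X|^2}{\lambda^2}\ge\frac1\Phi\int_0^1l(y)\,dy,\qquad l(y)=\log_+\frac1{\lambda^2A(y)^2}.
\end{equation}

We may assume that $\{l>0\}=(s_1,s_2)$ is nonempty. Take $s$ from Lemma \ref{Lem: shell}. On the shell $\mathcal S=\{s_1<s<s_2\}$, the convexity of $y\mapsto y\log_+(y/\lambda^2)$ gives
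\[
\begin{split}
|X|^2\log_+\frac{|X|^2}{\lambda^2}&\ge(1+l(s))|X|^2-A(s)^{-2}\\
&\ge(1+l(s))\Big(\frac{2\langle X,\nabla s\rangle}\Phi-\frac{|\nabla s|^2}{\Phi^2}\Big)-A(s)^{-2}.
\end{split}
\]
Let $I=\int_{s_1}^{s_2}(1+l)$. The function $I^{-1}\zeta_1\int_s^1\mathbf 1_{(s_1,s_2)}(1+l)$ belongs to $\mathcal C$. The Sobolev inequality bounds $|\{s<s_2\}\cap E|$ independently of $r_0$. By H\"older's inequality it follows that
$$\int_{\mathcal S}\zeta_1(1+l(s))\langle X,\nabla s\rangle=I+O(1/r_0).$$
Multiply the pointwise inequality by $\zeta_1$ and integrate over $\mathcal S$. By Lemma \ref{Lem: shell}, the left side of \eqref{Eq: entropy} is at least $(2I-I-(s_2-s_1))/\Phi-\ve_0-O(1/r_0)$. This proves the claim.

Integrating \eqref{Eq: entropy} against $\lambda^{p'-3}d\lambda$ yields
\begin{equation}\label{Eq: dual}
\int_M|X|^{p'}\ge\frac1\Phi\int_0^1A^{2-p'}=\frac{\omega^{1-p'}}{n-2}\Big(\frac2{\bar m}\Big)^z\mathrm B(z,z).
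\end{equation}
Letting $\bar m\to m$ gives the asserted inequality. On the Schwarzschild manifold of mass $m=\bar m$, the field $\nabla u/\Phi$ pairs to $-1$ with every $\nabla\phi$ and attains the value in \eqref{Eq: dual}. So equality holds there by H\"older's inequality. It also holds on $\mathbb R^n$.

Conversely, assume equality. If $m=0$, then Theorem \ref{Thm: BZ} gives $u\equiv1$, and completeness gives $M=\mathbb R^n$. Let $m>0$ and put $\bar m=m$. Then \eqref{Eq: entropy} is an equality for almost every $\lambda$. Divide it by $\log\lambda^{-2}$ and let $\lambda\to0$. Fatou's lemma gives $\int|X|^2\le1/\Phi$, so for all $\phi\in\mathcal C$,
$$\int|\nabla\phi+\Phi X|^2\le\int|\nabla\phi|^2-\Phi.$$
Together with Theorem \ref{Thm: BZ}, this shows $m=2\fc$ and $\Phi X=\nabla u$. In particular $M=\mathbb R^n\setminus S$ and $g=v^{\frac4{n-2}}g_{euc}$, where $v=1/u$ is harmonic.

By the uniform convexity of $L^p$, the gradients of a minimizing sequence for $\Cp_p$ converge to a nonzero multiple of $|X|^{p'-2}X$. Hence the form $|\nabla u|^{p'-2}du$ is closed. It follows that near infinity the Euclidean norm of $dv$ is a function of $v$. The level sets of $v$ there have constant mean curvature, so they are round by Alexandrov's theorem. After a translation, $v=1+\frac m2|x|^{2-n}$ near infinity, and hence everywhere by unique continuation. Completeness forces $S=\{0\}$.
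\end{proof}

\appendix
\section{Construction of the trapped region}\label{App}

Let $D$ be as in Proposition \ref{Prop: fixed}. The normal $\nu$ points into $D$ along $\partial_-D$ and out of $D$ along $\partial_+D$. Fix $\delta\in(0,1)$, $\Theta>0$, and a smooth function $0\le\fk\le\Theta$ vanishing near $\partial_-D$. For $t\in(0,1)$ and a vector field $V$, consider the problem
\begin{equation}\label{Eq: Jang}
\begin{gathered}
\dv Z+\langle V,Z\rangle+\fk=\Theta(1-F)\sqrt{1-|Z|^2}-\delta F,\\
F|_{\partial_-D}=1,\qquad F|_{\partial_+D}=0,
\end{gathered}
\end{equation}
where $Z=-\nabla F/v$ and $v=\sqrt{t^2+|\nabla F|^2}$. With $a^{ij}=g^{ij}-Z^iZ^j$, the equation is equivalent to
\begin{equation}\label{Eq: nondiv}
a^{ij}\nabla_i\nabla_jF+\langle V,\nabla F\rangle=(\delta F+\fk)v-t\Theta(1-F).
\end{equation}

\begin{lemma}\label{Lem: Dirichlet}
Suppose that $V\in C^{1,1/2}(D)$ satisfies
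\begin{equation}\label{Eq: barrier}
H+\langle V,\nu\rangle\le-2\ \text{ on }\partial_-D,\qquad H+\langle V,\nu\rangle+\fk\ge2\ \text{ on }\partial_+D.
\end{equation}
Then \eqref{Eq: Jang} has a unique solution $F\in C^{2,1/2}(D)$, and it depends continuously on $V$. We have $0\le F\le1$ and $|\nabla F|\le C$, where $C$ is independent of $t$ and depends on $V$ only through $\|V\|_{C^1}$.
\end{lemma}

\begin{proof}
The right side of \eqref{Eq: nondiv} is strictly increasing in $F$. So the comparison principle holds and the linearized problem is invertible. The constants $0$ and $1$ are a subsolution and a supersolution. Let $d$ be the distance to $\partial D$ and let $K$ be large. By \eqref{Eq: barrier}, on $\{d\le1/K\}$ the function $Kd$ is an upper barrier at $\partial_+D$, and $1-Kd$ is a lower barrier at $\partial_-D$. Thus $|\nabla F|\le K$ on $\partial D$.

At an interior maximum of $|\nabla F|$ we have $\nabla^2F(\nabla F,\cdot)=0$. Differentiating \eqref{Eq: nondiv} along $\nabla F$ and commuting derivatives gives there
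$$\delta v|\nabla F|^2\le C|\nabla F|^2+v|\nabla\fk||\nabla F|,$$
which bounds the gradient.

For $\lambda\in[0,1]$, replace $1$ by $\lambda$ in the boundary value and in the last term of \eqref{Eq: nondiv}, and subtract $(1-\lambda)t\fk$ from its right side. The same estimates hold for these problems, and $F=0$ solves the one with $\lambda=0$. The continuity method and the standard estimates for quasilinear equations \cite{GT} complete the proof.
\end{proof}

\begin{lemma}\label{Lem: trapped}
Let $F_i$ solve \eqref{Eq: Jang} with data $V_i$ and $t_i\to0$. Suppose that $V_i\to V$ and $F_i\to F$ uniformly, and let $V'$ be a continuous vector field with $|V'-V|<\delta/4$. Then $K=\{F\ge\frac14\}$ has a smooth compact neighborhood $\Omega\subset D\setminus\partial_+D$ such that $H+\langle V',\nu\rangle<0$ on $\partial\Omega\setminus\partial_-D$.
\end{lemma}

\begin{proof}
Note that $K$ contains a collar of $\partial_-D$ and misses $\partial_+D$.

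\emph{Step 1.} Let $\psi$ be smooth near a point $y\in K\setminus\partial D$, with $\psi(y)=0$, $\nabla\psi(y)\ne0$ and $\psi\le0$ on $K$. We claim that $\{\psi=0\}$ satisfies $H+\langle V,\nu\rangle\le-\delta/4$ at $y$, for $\nu=\nabla\psi/|\nabla\psi|$.

After subtracting a quartic term, $\psi<0$ on $K\setminus\{y\}$. Put $\gamma_i=e^{-\lambda(F_i-1/4)}$ and maximize $\psi-\gamma_i/\lambda$ over a small closed ball around $y$. As first $i\to\infty$ and then $\lambda\to\infty$, the maximum points tend to $y$. At such a point,
$$\nabla\psi=-\gamma_i\nabla F_i,\qquad\nabla^2\psi\le-\gamma_i\nabla^2F_i+\lambda\gamma_i\,dF_i\otimes dF_i.$$
For fixed $\lambda$, the gradient $|\nabla F_i|$ at these points is bounded below. So the coefficient matrix in \eqref{Eq: nondiv} tends to the projection onto $\nabla\psi^\perp$, and its contraction with $dF_i\otimes dF_i$ is at most $t_i^2$. Therefore
$$\tr_{\nabla\psi^\perp}\nabla^2\psi+\langle V,\nabla\psi\rangle\le-\delta F_i|\nabla\psi|+o(1),$$
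and the claim follows.

\emph{Step 2.} The function $d=\operatorname{dist}(\cdot,K)$ is locally semiconcave where it is positive and small. Let $x$ be such a point at which $d$ is twice differentiable, and let $y\in K$ be nearest to $x$. Take a smooth hypersurface through $x$ with normal $\nabla d$ and second fundamental form $\nabla^2d-\epsilon g$ at $x$. Locally it lies in $\{d\ge d(x)\}$. Its second fundamental form is strictly smaller than that of the geodesic sphere around $y$, so it has no focal point on the closed segment from $x$ to $y$. Its parallel hypersurface through $y$ is therefore smooth, and has $K$ on one side.

By the Riccati equation, the mean curvature increases by at most $Cd(x)$ from $y$ to $x$. Applying Step 1 and letting $\epsilon\to0$, we find $d_0,c_0>0$ such that
$$\Delta d+\langle V',\nabla d\rangle\le-c_0\quad\text{almost everywhere in }\{0<d<4d_0\}.$$

\emph{Step 3.} On $\{d_0<d<4d_0\}$ we have $\nabla^2d\le Cg$ and $\nabla^2d(\nabla d,\cdot)=0$ almost everywhere. Put $\psi=-e^{-\lambda d}$. If the normal of a hyperplane $\Pi$ makes the angle $\vartheta$ with $\nabla d$, then
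$$\tr_\Pi\nabla^2\psi+\langle V',\nabla\psi\rangle\le\lambda e^{-\lambda d}\big(-c_0\cos^2\vartheta+(C-\lambda)\sin^2\vartheta\big).$$
For large $\lambda$ this is negative, uniformly in $\Pi$. These inequalities are linear in $\psi$, and the singular part of $\nabla^2\psi$ is nonpositive. Hence they survive mollification in charts at a small scale. They are also preserved by regularized minima. Richberg's patching argument (see \cite{HLP}) gives a smooth function $\tilde\psi$, uniformly close to $\psi$, with
$$\tr_\Pi\nabla^2\tilde\psi+\langle V',\nabla\tilde\psi\rangle<0\quad\text{for all }\Pi.$$
A regular level set of $\tilde\psi$ at a value close to $-e^{-2\lambda d_0}$ bounds the desired region.
\end{proof}

\begin{lemma}\label{Lem: compact}
For each $C_0$, the set of fields $Z=\nabla f/\sqrt{1+|\nabla f|^2}$ with $f\in C^2(D)$ and $|\dv Z|\le C_0$ is precompact in $L^2(D)$.
\end{lemma}

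\begin{proof}
Given a sequence $Z_i$, consider the unit fields $\mathbf n_i=(Z_i,-\sqrt{1-|Z_i|^2})$ on $D\times\mathbb R$, and pass to a weak limit $\mathbf n$. It suffices to show that $|\mathbf n(x)|\geq1$ at every interior Lebesgue point $x$.

Normalize $f_i(x)=0$. The region $P_i$ above the graph of $f_i$ has outer normal $\mathbf n_i$. Let $\varphi$ be a cut-off function at scale $r$ around $(x,0)$. Then
$$A_i:=\int_{\partial P_i}\varphi=\int_{P_i}\langle\nabla\varphi,\mathbf n_i\rangle+O(r^{n+1}).$$
In particular the perimeters are locally bounded. Along a subsequence, $P_i\to P$ in $L^1_{loc}$ and $A_i\to A$. The graphs have bounded mean curvature, so the monotonicity formula gives $A\ge cr^n$ for small $r$. Let $\mathbf n_0$ be a smooth local extension of $\mathbf n(x)$ with constant length. Since $x$ is a Lebesgue point,
$$A=\int_P\langle\nabla\varphi,\mathbf n\rangle+O(r^{n+1})=\lim_{i\to\infty}\int_{P_i}\dv(\varphi\mathbf n_0)+o(r^n)\le|\mathbf n(x)|A+o(r^n).$$
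Letting $r\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: fixed}]
Let $\cM_\sigma$ be the smoothing operator on vector fields obtained by convolving components at scale $\sigma$ in finitely many charts and summing with a partition of unity. In boundary charts the kernel is shifted inwards. If $|Z|\le1$ and $\dv Z$ is bounded, then $|\cM_\sigma Z|\le1+O(\sigma)$, and $\dv\cM_\sigma Z$ is bounded independently of $\sigma$.

\emph{Step 1: the fixed point.} Let $K_0$ be twice the supremum of $|\nabla\log W|+B$ over $D$ and all $\mu$. Put
$$K_1=K_0+\max_{\partial D}|H|+2,\qquad\Theta=K_1.$$
Fix $\delta\in(0,1)$ with $\delta W_1(1+|D|)<\iota/2$. For small $\sigma$, choose a smooth field $V_\sigma$ supported within distance $\sigma$ of $\partial_-D$, with $|V_\sigma|\le K_1$ and $V_\sigma=-K_1\nu$ on $\partial_-D$. Choose $0\le\fk\le K_1$ supported within distance $\sigma$ of $\partial_+D$, with $\fk=K_1$ on $\partial_+D$.

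If $V^0\in C^{1,1/2}$ and $|V^0|\le K_0$, then $V=V^0+V_\sigma$ satisfies \eqref{Eq: barrier}. Lemma \ref{Lem: Dirichlet} gives $F$, and hence $Z$, $\mu=\chi(F)$, $W$ and $B$. The map
$$V^0\mapsto\cM_\sigma(\nabla\log W-BZ)$$
sends this closed convex set continuously into a precompact subset of itself. By Schauder's theorem it has a fixed point for every $t$. At the fixed point $V$ and $F$ are smooth.

\emph{Step 2: the errors.} By \eqref{Eq: Jang}, $\dv Z$ is bounded independently of $\sigma$ and $t$. Lemma \ref{Lem: compact} shows that $\cM_\sigma Z-Z\to0$ in $L^2$ as $\sigma\to0$, uniformly in $t$. Since $W$ and $B$ are bounded in $C^{1,1/2}$, also $V^0-\nabla\log W+B\cM_\sigma Z\to0$ uniformly. Hence the functions
$$e_0=W\big(|\nabla\log W-BZ-V|+\fk\big)$$
are uniformly bounded and tend to zero in $L^n$, uniformly in $t$. By \eqref{Eq: Jang},
$$\dv(WZ)\ge W\big(\Theta(1-F)\sqrt{1-|Z|^2}+B|Z|^2-\delta\big)-e_0.$$
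Since $\Theta\ge2B$, this proves (i) with $e=e_0+\delta W$ when $\sigma$ is small.

Next solve
$$\Delta\xi=\dv(W\cM_\sigma Z-WZ)-e_0,\qquad\xi|_{\partial D}=0,$$
and put $J=W\cM_\sigma Z-\nabla\xi$. The right side is bounded in $L^\infty$ and tends to zero in $W^{-1,2}$. So $\xi$ is bounded in $W^{2,2n}$, and $\nabla\xi\to0$ uniformly as $\sigma\to0$. On $\{F\le\frac12\}$ we have
\begin{equation}\label{Eq: divJ}
\dv J=\dv(WZ)+e_0\ge W(B-\delta).
\end{equation}
Put $V'=\nabla\log W-BJ/W+V_\sigma$. For small $\sigma$ and all $t$ we have $|J|\le W+\iota$ and $|V'-V|\le\delta/8$.

Fix such a $\sigma$. Along a sequence $t\to0$, the fields $V$, $V'$ and the functions $F$ converge uniformly. Denote the limit of the functions by $F_\infty$. Lemma \ref{Lem: trapped} gives a neighborhood $\Omega$ of $\{F_\infty\ge\frac14\}$. For small $t$ in the sequence, $\{F\ge\frac14\}$ lies in the relative interior of $\Omega$, and $H+\langle V',\nu\rangle<0$ on $\partial\Omega\setminus\partial_-D$. This is (ii), provided that $V_\sigma$ vanishes there. So it remains to show that $F_\infty\ge\frac12$ on $\{\rho>L-1\}$.

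\emph{Step 3: the shield.} Let $G=\theta(F)$, where $\theta:[0,1]\to[0,1]$ is smooth, nonincreasing and zero on $[\frac12,1]$. Let $\varphi\ge0$ be Lipschitz and supported in $\{\rho\ge L-2\}$. Then $\varphi G$ vanishes near $\partial D$, and $\langle Z,\nabla G\rangle\ge|\nabla G|-O(t)$. Integrating $\dv(\varphi GWZ)$ and using \eqref{Eq: divJ}, we obtain
$$W_0\int|\nabla(\varphi G)|+\int\big(W_0(B_0-1)-e_0\big)\varphi G\le2W_1\int G|\nabla\varphi|+O(t).$$
If $\sigma$ was chosen small enough, the Sobolev inequality absorbs the term with $e_0$. For $B_0\ge2$ this gives
$$\|\varphi G\|_{\frac n{n-1}}+B_0\|\varphi G\|_1\le C_1\int G|\nabla\varphi|+O(t),\qquad C_1=C_1(D,W_0,W_1).$$
Let $t\to0$, then $\theta\uparrow\mathbf 1_{[0,1/2)}$, and then $\varphi\to\mathbf 1_{\{\rho>y\}}$. The nonincreasing function $\mathsf v(y)=|\{F_\infty<\frac12,\ \rho>y\}|$ satisfies
$$\mathsf v^{1-1/n}+B_0\mathsf v\le-C_1\mathsf v'\quad\text{almost everywhere in }(L-2,L-1).$$
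Choose $B_0$ so large that
$$\int_0^{|D|}\frac{C_1\,d\mathsf v}{\mathsf v^{1-1/n}+B_0\mathsf v}<1.$$
Then $\mathsf v(L-1)=0$. Since $F_\infty$ is continuous, this completes the proof.
\end{proof}

\end{document}
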